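\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\BVone}{BVASS$_1$}
\newcommand{\problem}[3]{\begin{quote}\textsc{#1}\\
  \textbf{Input:} #2\\ \textbf{Question:} #3\end{quote}}

\title{A Short Proof that Reachability in Branching VASS\\
  in Dimension One is \PT-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A branching VASS (BVASS) is a counter system that may split its
  counter values between two subcomputations. G\"oller, Haase, Lazi\'c
  and Totzke proved that reachability in BVASS with one counter and
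  unary encoding is \PT-complete. We give a short, self-contained proof
  of their theorem. It rests on the observation that all branches of a
  reachability tree can be cut at one fixed counter value, and that a
  test on the control states at the cut then suffices. The resulting
  algorithm consists of two saturation procedures and never searches
  for a cycle.
\end{abstract}

\section{Introduction}

A vector addition system with states (VASS) is a finite automaton that
updates counters which have to stay non-negative. A \emph{branching
VASS (BVASS)} may in addition fork into two control states and divide
its counter values between them, so its computations are trees. The
reachability problem asks whether a given configuration is the root of
such a tree with only accepting leaves. BVASS arise in the study of
equational tree automata~\cite{VG05} and of linear logic~\cite{GGS04}.

The first decidability result for this problem is due to G\"oller,
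Haase, Lazi\'c and Totzke~\cite{GHLT16}: in dimension one (\BVone),
with numbers in unary, reachability is \PT-complete. Figueira,
Lazi\'c, Leroux, Mazowiecki and Sutre~\cite{FLLMS17} then obtained
\textsf{PSPACE}-completeness for numbers in binary, again from
witnesses that contain pumpable cycles. Decidability has since been
shown in dimension two~\cite{BHLS25} and, in a recent preprint, in all
dimensions~\cite{BLS26}. These last two results do not provide a
polynomial bound in dimension one.

The obstacle to a polynomial bound is that reachability trees may need
exponentially large counter values. The proof in~\cite{GHLT16} uses
partial trees in which every unfinished leaf has an \emph{anchor}, an
ancestor with the same control state and a counter value smaller by
some $d>0$. The leaf is justified by \emph{residue reachability}: it
becomes reachable when a suitable multiple of $d$ is added. To keep
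these justifications from depending on each other circularly, the
paths from anchors to leaves must satisfy an \emph{exclusivity}
condition. One then has to show that exclusive trees exist, analyse
their structure, unfold them into full trees, and search for them with
an alternating procedure that remembers anchors.

The contribution of this paper is a proof that needs neither anchors
nor exclusivity. Given a \BVone\ with control states $Q$ and a
configuration $q(n)$, we cut every branch when its counter reaches
$B=2\max(n,|Q|)$. We accept a leaf $p(B)$ if it passes the residue
test for \emph{every} modulus $d\le|Q|$, a condition that depends on
$p$ alone. Such a leaf may well be unreachable. Nevertheless, a look
at one branch of a smallest counterexample shows that the root is
reachable (Section~\ref{sec:truncated}). We also simplify residue
reachability itself. In place of the residue trees, almost bounded
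trees and two-stage fixed point of~\cite{GHLT16}, we store one
reachable value per control state and residue class, and increase it
greedily (Section~\ref{sec:residue}).

Several ingredients come from earlier work. From~\cite{GHLT16} we take
the lower bounds in Section~\ref{sec:lower}, the residue reachability
problem with its threshold $n_0+|Q|d$, the pumping of a cycle on a
rising branch, and the use of the fact that one of two siblings
carries at most half of their parent's value. Our step relation is, up
to direction, that of~\cite{BHLS25}. Raising values until they
stabilise or pass a threshold is a standard technique, used for
instance for energy games~\cite{BCDGR11}. The only result we use
without proof is the \PT-hardness of the monotone circuit value
problem.

\section{Preliminaries}

Let $\N=\{0,1,2,\ldots\}$ and $[i,j]=\{m\in\N\mid i\le m\le j\}$. All
trees are finite.

\begin{definition}
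  A \emph{\BVone} is a triple $\B=(Q,\Delta,F)$ consisting of a finite
  set $Q$ of \emph{control states}, a set
  $\Delta\subseteq(Q\times\{-1,0,1\}\times Q)\cup Q^3$ of
  \emph{transitions}, and a set $F\subseteq Q$ of \emph{final states}.
\end{definition}

A \emph{configuration} is a pair $(q,m)\in Q\times\N$, written $q(m)$,
and $m$ is its \emph{value}. Transitions act as inference rules on
configurations:
\begin{itemize}
\item if $(q,z,p)\in\Delta$, then $q(m)$ \emph{follows from} $p(m+z)$
  whenever $m,m+z\in\N$;
\item if $(q,p_1,p_2)\in\Delta$, then $q(m_1+m_2)$ \emph{follows from}
  $p_1(m_1)$ and $p_2(m_2)$ for all $m_1,m_2\in\N$.
\end{itemize}
For a set $S$ of configurations, $\Delta(S)$ is the set of
configurations that follow from one member of $S$ or from two, not
necessarily distinct, members of $S$.

A \emph{partial reachability tree} is a tree labelled with
configurations in which the label of each inner node follows from the
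labels of its children. It is a \emph{reachability tree} if all leaf
labels lie in $F\times\{0\}$, and the label of its root is then called
\emph{reachable}. We speak of the value or the reachability of a node
when we mean that of its label. Observe that the value of a child is
at most the value of its parent plus one.

\problem{Reachability in \BVone}
  {A \BVone\ $\B$ and a configuration $q(n)$, with $n$ in unary.}
  {Does $\B$ have a reachability tree with root $q(n)$?}

\begin{theorem}[G\"oller, Haase, Lazi\'c and Totzke]\label{thm:main}
  The reachability problem for \BVone\ is complete for \PT\ under
  logarithmic-space reductions.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

We recall two constructions from~\cite{GHLT16}. The first reduces from
the monotone circuit value problem, which asks whether a given gate is
true in a circuit built from constants and binary $\wedge$- and
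$\vee$-gates. This problem is \PT-hard under logarithmic-space
reductions~\cite{Gol77}.

\begin{proposition}\label{prop:hard}
  Reachability in \BVone\ is \PT-hard.
\end{proposition}
\begin{proof}
  Take the gates as control states and the true constants as final
  states. A gate $g=g_1\wedge g_2$ gets the transition $(g,g_1,g_2)$,
  and a gate $g=g_1\vee g_2$ gets $(g,0,g_1)$ and $(g,0,g_2)$. This
  can be done in logarithmic space. All values in a tree with root
  $g(0)$ are zero, so by induction along the circuit, $g(0)$ is
  reachable if, and only if, $g$ is true.
\end{proof}

The second construction serves only as an illustration. Let $f$ be the
only final state, and take the transitions $(q_0,-1,f)$ and
$(q_i,q_{i-1},q_{i-1})$ for $i\in[1,k]$. Then $q_k(m)$ is reachable
exactly when $m=2^k$. If we add a state $q$ with transitions
$(q,+1,q)$ and $(q,0,q_k)$, then $q(0)$ is reachable, but each of its
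reachability trees contains the value $2^k$. Hence we cannot simply
discard large values.

\section{Reachability in \BVone}

We first solve residue reachability, then use it to truncate
reachability trees, and finally read off the algorithm. Throughout,
$\B=(Q,\Delta,F)$ is the \BVone\ given in the input.

\subsection{The Residue Reachability Problem}\label{sec:residue}

\problem{Residue Reachability}
  {$\B$, a configuration $q_0(n_0)$ and a modulus $d\ge1$, with both
   numbers in unary.}
  {Is $q_0(n_0+jd)$ reachable for some $j\in\N$?}

Put two configurations in the same \emph{class} if their control
states are equal and their values are congruent modulo $d$. There are
$|Q|d$ classes. We maintain a set $S$ of reachable configurations with
at most one member in each class. Let $S[q,m]$ be the value of the
member of $S$ in the class of $q(m)$, or $-\infty$ if there is none.
With $M=n_0+|Q|d$, the procedure is as follows.
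\begin{quote}
  Start with $S=F\times\{0\}$. While some $q(m)\in\Delta(S)$ satisfies
  $S[q,m]<\min(m,M)$, insert $q(m)$ into $S$, replacing the member of
  its class if there is one.
\end{quote}

\begin{lemma}\label{lem:time}
  The procedure terminates in polynomial time.
\end{lemma}
\begin{proof}
  A value is replaced only if it is below $M$, and only by a larger
  one. So there are at most $M+1$ insertions per class. An insertion
  raises the largest value $x$ in $S$ to at most $2x+1$, which
  lengthens it by at most one bit. Thus all values, stored in binary,
  have polynomial length. Finally, $\Delta(S)$ can be listed by trying
  at most $d^2$ choices of premises per transition.
\end{proof}

From now on, $S$ is the final set. To see that stopping at $M$ loses
nothing, we use a gap among the values in $S$. A transition applied
from child to parent lowers the value by at most one, and so cannot
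jump over the gap.

\begin{lemma}\label{lem:gap}
  Every reachable $q(m)$ satisfies $S[q,m]\ge\min(m,n_0)$.
\end{lemma}
\begin{proof}
  Since $|S|\le|Q|d$, some $g\in[n_0,M]$ is not the value of any
  member of $S$. We prove the stronger bound
  \[
    S[q,m]\ \ge\ \min(m,g+1)
  \]
  by induction on a reachability tree for $q(m)$. It holds for
  $q(m)\in F\times\{0\}$, whose class has a member in $S$ at all
  times. Otherwise, the root has one child $p(m+z)$ or two children
  $p_1(m_1)$ and $p_2(m_2)$. In these two cases, respectively, the
  induction hypothesis gives
  \begin{align*}
    \ell&:=S[p,m+z]-z\ \ge\ \min(m+z,g+1)-z\ \ge\ \min(m,g),\\
    \ell&:=S[p_1,m_1]+S[p_2,m_2]\ \ge\ \min(m_1,g+1)+\min(m_2,g+1)
          \ \ge\ \min(m,g).
  \end{align*}
  In particular $\ell\ge0$, so the transition used at the root shows
  that $q(\ell)\in\Delta(S)$. Moreover, $\ell\equiv m\pmod d$. As the
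  procedure has stopped,
  \[
    S[q,m]\ =\ S[q,\ell]\ \ge\ \min(\ell,M)\ \ge\ \min(m,g).
  \]
  Since $S[q,m]\ne g$, the stronger bound follows.
\end{proof}

\begin{proposition}\label{prop:residue}
  Residue reachability belongs to \PT.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:time}, we can test in polynomial time whether
  $S[q_0,n_0]\ge n_0$. If so, the instance is positive, because all
  members of $S$ are reachable. Conversely, if $q_0(n_0+jd)$ is
  reachable, then $S[q_0,n_0]=S[q_0,n_0+jd]\ge n_0$ by
  Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Truncated Reachability Trees}\label{sec:truncated}

Fix an integer $K\ge|Q|$ and let $B=2K$. The control states at which
we allow a branch to be cut are those in
\[
  H=\{p\in Q\mid\text{for every $d\in[1,|Q|]$ there is $j\in\N$ such
  that $p(B+jd)$ is reachable}\}.
\]

\begin{definition}
  A \emph{truncated tree} is a partial reachability tree in which all
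  values are at most $B$ and all leaf labels lie in
  $(F\times\{0\})\cup(H\times\{B\})$.
\end{definition}

A leaf $p(B)$ of a truncated tree need not be reachable. For instance,
$p$ belongs to $H$ if $p(m)$ is reachable exactly for $m>B$. We will
show that such leaves do no harm to roots of value at most~$K$.

For configurations $c$ and $c'$, write $c\to c'$ if $c$ follows from
$c'$ alone, or from $c'$ and some reachable configuration, in either
order. Let $\to^*$ be the reflexive and transitive closure of $\to$.
The following facts are immediate for a single step, and hence hold
for any number of steps.
\begin{enumerate}
\item[(a)] If $c\to^*c'$ and $c'$ is reachable, then $c$ is reachable.
\item[(b)] If $q(n)\to^*p(m)$, then $q(n+i)\to^*p(m+i)$ for all
  $i\in\N$.
\end{enumerate}
In (b), the reachable second premises are left unchanged.

\begin{lemma}\label{lem:pump}
  If $q(n)\to^*p(m)$ and $m\ge n+|Q|$, then there is $d\in[1,|Q|]$
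  such that $q(n)\to^*p(m+jd)$ for all $j\in\N$.
\end{lemma}
\begin{proof}
  A step raises the value by at most one. So the values
  $n,n+1,\ldots,n+|Q|$ are all visited, and their first visits occur
  in this order. Two of these first visits have the same control
  state $s$, which gives
  \[
    q(n)\ \to^*\ s(a)\ \to^*\ s(a+d)\ \to^*\ p(m)
  \]
  for some $a\in\N$ and $d\in[1,|Q|]$. Applying (b) repeatedly, we
  obtain $s(a)\to^*s(a+jd)\to^*p(m+jd)$ for all $j\in\N$.
\end{proof}

\begin{proposition}\label{prop:truncated}
  A configuration $q(n)$ with $n\le K$ is reachable if, and only if,
  it is the root of a truncated tree.
\end{proposition}
\begin{proof}
  Given a reachability tree for $q(n)$, delete everything strictly
  below the nodes of value $B$. Values rise by at most one from parent
  to child, so no value above $B$ remains. Each new leaf $p(B)$ is
  reachable, and taking $j=0$ shows that $p\in H$. The result is
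  therefore a truncated tree.

  Suppose that the converse fails. Among all truncated trees whose
  root is unreachable and has value at most $K$, take one with the
  fewest nodes, and let $q(n)$ be its root. The subtree rooted at any
  node is again a truncated tree, so
  \begin{equation}\tag{$*$}
    \text{every node other than the root is reachable if its value is
    at most $K$.}
  \end{equation}
  An unreachable inner node has an unreachable child. Hence there is a
  branch of unreachable nodes from the root to a leaf. This leaf is
  not in $F\times\{0\}$, so it is $p(B)$ for some $p\in H$.

  Consider any node of the branch other than the root. By $(*)$, its
  value exceeds $K$. Its parent has value at most $2K$, so its
  sibling, if there is one, has value below $K$ and is reachable
  by~$(*)$. The branch thus witnesses $q(n)\to^*p(B)$.

  Since $B\ge n+|Q|$, Lemma~\ref{lem:pump} yields $d\in[1,|Q|]$ such
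  that $q(n)\to^*p(B+jd)$ for all $j\in\N$. Since $p\in H$, one of the
  configurations $p(B+jd)$ is reachable. By (a), so is $q(n)$, a
  contradiction.
\end{proof}

\subsection{The Algorithm}

On input $\B$ and $q(n)$, let $K=\max(n,|Q|)$ and $B=2K$, and proceed
as follows.
\begin{enumerate}
\item Compute $H$ by solving residue reachability for $p(B)$ and $d$,
  for all $p\in Q$ and $d\in[1,|Q|]$.
\item Start with $D=(F\times\{0\})\cup(H\times\{B\})$, and add the
  members of $\Delta(D)$ of value at most $B$ to $D$ until nothing
  changes.
\item Accept if $q(n)\in D$, and reject otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The final set $D$ consists of the roots of the truncated trees, so
  the algorithm is correct by Proposition~\ref{prop:truncated}. As $n$
  is in unary, $B$ is at most linear in the size of the input. Step~1
  solves $|Q|^2$ instances of residue reachability, each in polynomial
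  time by Proposition~\ref{prop:residue}. In Step~2, the set $D$ can
  grow at most $|Q|(B+1)$ times, and each round takes polynomial time.
  Hence reachability belongs to \PT. Hardness is
  Proposition~\ref{prop:hard}.
\end{proof}

\section{Conclusion}

We have reproved the \PT-completeness of reachability in \BVone. The
proof shows that, to decide reachability of configurations of value at
most $K$, where $K\ge|Q|$, one bit per control state is all that has
to be known about the values from $2K$ upwards. Since this bit takes
all moduli up to $|Q|$ into account at once, a cycle has to be chosen
only in the correctness proof, and there on a single branch. The
polynomial bound of~\cite{GHLT16} for coverability is the case $d=1$
of Proposition~\ref{prop:residue}. We have not revisited their
separate result on boundedness.

\begin{thebibliography}{9}

\bibitem{BHLS25}
C.~Bizi\`ere, T.~Hilaire, J.~Leroux and G.~Sutre.
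On the reachability problem for two-dimensional branching VASS.
In \emph{MFCS 2025}, LIPIcs 345, article 22. arXiv:2506.22561.

\bibitem{BLS26}
C.~Bizi\`ere, J.~Leroux and G.~Sutre.
Solving the reachability problem for branching vector addition systems
via semilinear inductive invariants. arXiv:2607.09558, 2026.

\bibitem{BCDGR11}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini and J.-F.~Raskin.
Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design}, 38(2):97--118, 2011.

\bibitem{FLLMS17}
D.~Figueira, R.~Lazi\'c, J.~Leroux, F.~Mazowiecki and G.~Sutre.
Polynomial-space completeness of reachability for succinct branching
VASS in dimension one.
In \emph{ICALP 2017}, LIPIcs 80, 119:1--119:14.

\bibitem{Gol77}
L.~M.~Goldschlager.
The monotone and planar circuit value problems are log space complete
for P. \emph{SIGACT News}, 9(2):25--29, 1977.

\bibitem{GHLT16}
S.~G\"oller, C.~Haase, R.~Lazi\'c and P.~Totzke.
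A polynomial-time algorithm for reachability in branching VASS in
dimension one.
In \emph{ICALP 2016}, LIPIcs 55, 105:1--105:13. arXiv:1602.05547.

\bibitem{GGS04}
P.~de~Groote, B.~Guillaume and S.~Salvati.
Vector addition tree automata. In \emph{LICS 2004}, 64--73.

\bibitem{VG05}
K.~N.~Verma and J.~Goubault-Larrecq.
Karp-Miller trees for a branching extension of VASS.
\emph{Discrete Mathematics and Theoretical Computer Science},
7:217--230, 2005.

\end{thebibliography}

\end{document}
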